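\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rr}{\mathbf{r}}

\title{Path categories and the lifting of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg showed that the classifying category of a dependent type theory is a path category as soon as the theory has identity types, even when their computation rule holds only propositionally and no other type former is present. We give a short, self-contained proof of this theorem. As weak equivalences we take the context morphisms along which every term lifts up to propositional equality. The axioms concerning these maps then follow from one factorisation, which is built by adjoining singletons one at a time. The argument does not require extending the identity types from types to contexts.
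\end{abstract}

\maketitle

\section{Introduction}

The homotopical reading of type theory is already visible in its syntax. Gambino and Garner \cite{GG} found a weak factorisation system on the category of contexts of a type theory with identity types. Avigad, Kapulkin and Lumsdaine \cite{AKL} showed that the contexts of Martin-L\"of type theory form a category of fibrant objects in the sense of Brown \cite{Brown}, and that its acyclic fibrations have sections. The notion of a \emph{path category}, due to van den Berg and Moerdijk \cite{BM}, axiomatises this situation.

Van den Berg \cite[Theorem 6.5]{Berg} proved that very little type theory is needed to obtain a path category. Sums and products can be dispensed with, and the computation rule for the identity type may be weakened to a propositional equality, as happens for the path types of cubical type theory \cite{CCHM}. Our purpose is to give a simpler proof of his theorem, under the same hypotheses and with the same fibrations and weak equivalences.

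The difficulty is that the rules speak about single types, whereas the objects of the category are contexts. The established way to bridge this gap is to extend the identity types to contexts, as Garner \cite{Garner} did for the definitional computation rule. In \cite{Berg} one constructs an equivalence relation on every context by induction, which calls for groupoid laws up to homotopy and a calculus of transport maps. Further inductions provide transport along these relations and the contractibility of their source maps. After that the weak equivalences are defined as the homotopy equivalences, and a separate argument verifies the axioms. Bocquet \cite{Bocquet} later proved that propositional identity types, given with the based eliminator, lift to telescopes. Otten and Spadetto \cite{OS} compared the based and unbased eliminators, and introduced a version of path categories which distinguishes types from telescopes.

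We avoid this extension by starting from a different description of the weak equivalences. Say that $f\colon Y\to X$ \emph{lifts terms} if, for each type $C$ over $X$, every term of $C[f]$ is propositionally equal to one of the form $d[f]$. This condition mentions only identity types of single types, so it is available from the start. Our main observation (Proposition \ref{factorisation}) is that whenever such a map factors through a fibration $E\to X$, it also factors through a fibration over $E$ whose domain is obtained from $X$ by adjoining singletons. This is the only induction on contexts in the proof. Applied to a diagonal it gives path objects, applied to a graph it gives 2-out-of-6, and applied to an identity it gives both axioms for acyclic fibrations. We never have to compose paths in a context, or to transport along them.

Several ingredients are borrowed. Lifting of terms and of types are modelled on the weak lifting properties by which Kapulkin and Lumsdaine \cite{KL} define equivalences between contextual categories; we impose them on substitution along a single morphism. Lemma \ref{singleton} is a variant of the known passage from unbased to based path induction, for which see \cite{Coquand,North,OS}. The inductive step in our factorisation is the mapping path construction of \cite{Brown,GG}, carried out for one type at a time as in \cite{Garner}, and the last step of the proof is the usual retract argument. What we contribute is the choice of definition and the form of the induction, which together make the homotopy theory of contexts unnecessary as a preliminary. The interpretation of propositional identity types in path categories, which is also discussed in \cite{Berg}, is not our concern here.

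The paper is organised as follows. Section 2 fixes notation and recalls the definition of a path category. Section 3 contains all the uses we make of the elimination and computation rules. In Section 4 we introduce the weak equivalences, and in Section 5 we prove the factorisation and deduce the theorem.

\section{Contexts and path categories}

\subsection{Classifying category}
We fix a dependent type theory with the usual structural rules (see \cite{Hofmann}), and write $\C$ for its classifying category. The objects of $\C$ are the contexts and its morphisms are the substitutions, both taken up to definitional equality and renaming of variables. A type \emph{over} $X$ is a type in context $X$. The action of $f\colon Y\to X$ on types and terms is written $A[f]$ and $a[f]$, and weakening is usually left implicit. A morphism $Y\to[X,x\in A]$ is the same as a pair $(f,a)$ consisting of a morphism $f\colon Y\to X$ and a term $a$ of $A[f]$.

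A \emph{dependent projection} is a map $[X,\Delta]\to X$ which forgets a final segment $\Delta$ of a context, and a \emph{fibration} is a map isomorphic to a dependent projection. The pullback of $[X,x\in A]\to X$ along $f\colon Y\to X$ is $[Y,x\in A[f]]\to Y$. By pasting such squares, dependent projections can be pulled back along any map, the result being a dependent projection. Pulling back along an isomorphism, we see in particular that every fibration is isomorphic \emph{over its codomain} to a dependent projection.

\subsection{Path categories}

\begin{defi}[\cite{BM,Berg}]\label{pathcat}
Consider a category with two distinguished classes of maps, the fibrations and the weak equivalences, and call a fibration \emph{acyclic} if it is a weak equivalence. This is a \emph{path category} if:
\begin{enumerate}
\item The fibrations include the isomorphisms and are closed under composition.
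\item Fibrations have pullbacks along all maps, and these are fibrations.
\item There is a terminal object, and all maps into it are fibrations.
\item The weak equivalences include the isomorphisms.
\item (2-out-of-6) If $gf$ and $hg$ are weak equivalences, then so are $f$, $g$, $h$ and $hgf$.
\item Each object $X$ has a \emph{path object}, that is, a factorisation $X\to PX\to X\times X$ of its diagonal into a weak equivalence followed by a fibration.
\item Acyclic fibrations have sections.
\item Pullbacks of acyclic fibrations are acyclic.
\end{enumerate}
\end{defi}

Axioms (1--3) hold in $\C$ by the remarks above, with the empty context as terminal object. It follows that $\C$ has finite products and that product projections are fibrations.

\section{Propositional identity types}

\subsection{The rules}
From now on the theory is assumed to have \emph{propositional identity types} in the sense of \cite{Berg}. Thus for terms $a,b\in A$ there are a type $\Id_A(a,b)$ and a term $\rr(a)\in\Id_A(a,a)$, both commuting with substitution. We write $a\sim b$ if $\Id_A(a,b)$ has a term, in the context in which $a$ and $b$ are given. For any type $A$ over $\Gamma$ and any further context extension $\Delta(x,y,u)$, substituting $x$ for $y$ and $\rr(x)$ for $u$ defines a morphism
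\[
\rho\colon[\Gamma,\ x\in A,\ \Delta(x,x,\rr(x))]\longrightarrow[\Gamma,\ x\in A,\ y\in A,\ u\in\Id_A(x,y),\ \Delta(x,y,u)].
\]
The elimination rule and the propositional computation rule, applied to the variables $x,y,u$, give:
\begin{itemize}
\item[(J)] If $C$ is a type over the codomain of $\rho$ and $c$ is a term of $C[\rho]$, then there is a term $d$ of $C$ with $d[\rho]\sim c$.
\end{itemize}
The theory may contain other type formers and rules, but we will not use them. In particular, for types $A$ and $B$ over $\Gamma$, a \emph{function} $e\colon A\to B$ simply means a term $e(x)\in B$ in context $[\Gamma,x\in A]$.

\begin{lemm}\label{basic}
Let $A$ and $B$ be types over $\Gamma$.
\begin{enumerate}
\item The relation $\sim$ on terms of $A$ is an equivalence relation, and it is preserved by substitution and by functions $e\colon A\to B$.
\item There is a term $v\cdot u\in\Id_A(z,y)$, depending on variables $z,x,y\in A$, $u\in\Id_A(x,y)$ and $v\in\Id_A(z,x)$, such that $v\cdot\rr(x)\sim v$ and $\rr(x)\cdot u\sim u$.
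\end{enumerate}
\end{lemm}

\begin{proof}
We begin with (2). Apply (J) over $[\Gamma,z\in A]$ with $\Delta=[v\in\Id_A(z,x)]$, $C=\Id_A(z,y)$ and $c=v$. This gives $v\cdot u$ together with the first equation. As a special case we have $\rr(x)\cdot\rr(x)\sim\rr(x)$, so the second equation follows from (J) with $C=\Id(\rr(x)\cdot u,u)$.

In (1), reflexivity is witnessed by $\rr$ and transitivity by $v\cdot u$. For symmetry and for preservation by $e$, apply (J) to $\rr(x)$ with $C=\Id_A(y,x)$ and to $\rr(e(x))$ with $C=\Id_B(e(x),e(y))$. Preservation by substitution holds because $\Id$ commutes with substitution.
\end{proof}

\subsection{Equivalent types}
Two types $A$ and $B$ over the same context are \emph{equivalent}, written $A\simeq B$, if there are functions $e\colon A\to B$ and $m\colon B\to A$ with $m(e(x))\sim x$ and $e(m(y))\sim y$ for variables $x\in A$ and $y\in B$. By Lemma \ref{basic}(1), this is an equivalence relation which is preserved by substitution. Although we have no type of equivalences, we can still prove types equivalent by path induction.

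\begin{lemm}\label{induction}
If $B$ and $B'$ are types over the codomain of $\rho$ and $B[\rho]\simeq B'[\rho]$, then $B\simeq B'$.
\end{lemm}

\begin{proof}
Let $e_0$ and $m_0$ witness $B[\rho]\simeq B'[\rho]$. Applying (J) with $\Delta$ extended by $b\in B$, we obtain $e\colon B\to B'$ with $e[\rho](b)\sim e_0(b)$. In the same way we obtain $m\colon B'\to B$ with $m[\rho](b')\sim m_0(b')$. Then
\[
m[\rho](e[\rho](b))\sim m_0(e[\rho](b))\sim m_0(e_0(b))\sim b,
\]
so (J), with $\Delta$ again extended by $b\in B$ and with $C=\Id_B(m(e(b)),b)$, yields $m(e(b))\sim b$. The other composite is treated symmetrically.
\end{proof}

\begin{lemm}\label{singleton}
Let $a$ be a term of a type $A$ over $\Gamma$, and let $C(y,u)$ be a type over $[\Gamma,\ y\in A,\ u\in\Id_A(a,y)]$. Then $C(a,\rr(a))\simeq C(y,u)$ over this context.
\end{lemm}

\begin{proof}
First let $B(x)$ be any type over any context $[\Gamma',x\in A']$. By Lemma \ref{induction} we have $B(x)\simeq B(y)$ over $[\Gamma',\ x\in A',\ y\in A',\ u\in\Id_{A'}(x,y)]$. Substituting, we find that for terms $b,b'$ of $A'$ over $\Gamma'$,
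\begin{equation}\label{transport}
b\sim b'\quad\text{implies}\quad B(b)\simeq B(b').
\end{equation}
Next we claim that
\[
C(x,v)\simeq C(y,v\cdot u)\quad\text{over}\quad[\Gamma,\ x\in A,\ y\in A,\ u\in\Id_A(x,y),\ v\in\Id_A(a,x)].
\]
By Lemma \ref{induction} it is enough to show $C(x,v)\simeq C(x,v\cdot\rr(x))$, and this follows from \eqref{transport} because $v\sim v\cdot\rr(x)$. Now substitute $a$ for $x$ and $\rr(a)$ for $v$ in the claim. Since $\rr(a)\cdot u\sim u$, another use of \eqref{transport} gives
\[
C(a,\rr(a))\simeq C(y,\rr(a)\cdot u)\simeq C(y,u).\qedhere
\]
\end{proof}

\section{Weak equivalences}

\subsection{Lifting terms and types}
Our weak equivalences are the maps which share with $\rho$ the property (J).

\begin{defi}\label{weq}
Let $f\colon Y\to X$ be a morphism in $\C$.
\begin{enumerate}
\item We say that $f$ \emph{lifts terms}, or is a \emph{weak equivalence}, if for every type $C$ over $X$ and every term $c$ of $C[f]$ there is a term $d$ of $C$ with $d[f]\sim c$.
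\item We say that $f$ \emph{lifts types} if for every type $C$ over $Y$ there is a type $D$ over $X$ with $D[f]\simeq C$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{closure}
Let $f\colon Z\to Y$ and $g\colon Y\to X$ be morphisms in $\C$.
\begin{enumerate}
\item[(a)] Isomorphisms are weak equivalences, and maps with a retraction lift types.
\item[(b)] Weak equivalences are closed under composition, and so are maps which lift types.
\item[(c)] If $gf$ lifts types, then so does $g$.
\item[(d)] If $gf$ and $f$ are weak equivalences, then so is $g$.
\item[(e)] If $gf$ is a weak equivalence and $g$ lifts types, then $f$ is a weak equivalence.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) If $kf=1$, then $C=C[k][f]$ and $c=c[k][f]$ for all types $C$ and terms $c$ over $Z$. If $k$ is inverse to $f$ and $c$ is a term of $D[f]$, then $c[k]$ is moreover a term of $D$.

(b) Lift twice, and use that $\sim$ and $\simeq$ are transitive and preserved by substitution.

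(c) If $C\simeq D[gf]$, then $C\simeq D[g][f]$, which shows that $f$ lifts types; we stress that it is the map applied \emph{first} which inherits the property.\footnotemark[0]
\end{proof}

\end{document}
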